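\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Reductions of tangent spheres]{Reductions of tangent bundles of spheres through arbitrary representations}
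\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55R25, 57R15; Secondary 19L20, 22E46}
\keywords{reduction of structure group, tangent bundle of a sphere, adjoint representation, Coxeter number, $e$-invariant, exceptional Lie groups}

\begin{document}

\begin{abstract}
For every odd $n$ we determine all homomorphisms from a compact connected Lie
group to $\SO(n)$ through which $TS^n$ reduces; even $n$ was settled by Leonard.
The main tool is an obstruction from $K$-theory: for $m\ge5$, a reduction of
$TS^{2m-1}$ requires a simple factor of Coxeter number at least $m-\nu_2(m)-2$.
Outside the parallelizable dimensions, each reduction is accounted for by a
standard representation of a classical group or by one of three further
representations. One of these reduces $TS^{15}$ to $G_2$.

In particular, $TS^d$ reduces through the adjoint representation of a
$d$-dimensional compact connected group, $d\ge1$, exactly when $d\in\{1,3,7\}$.
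This sharpens the rank obstruction of Mart\'inez-Sandoval and solves his
classification problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $V$ an $n$-dimensional orthogonal
representation of $G$. The bundle $TS^n$ \emph{reduces through $V$} if
$TS^n\cong P\times_GV$ for some principal $G$-bundle $P\to S^n$. For
$n=1,3,7$ this always happens. For even $n$, Leonard proved that the only proper
closed connected subgroups of $\SO(n)$ to which $TS^n$ reduces are $\SU(3)$ and
$\mathrm U(3)$ in $\SO(6)$ \cite{Leonard}. For odd $n\ge9$, \v{C}adek and Crabb
found all reductions in which $G$ is $\SO(q)$ with $q\ge4$, or $\SU(q)$ or
$\Sp(q)$ with $q\ge2$ \cite{CC}.

Recently Mart\'inez-Sandoval considered arbitrary $G$, with $V$ the adjoint
representation. He showed that a reduction forces
\begin{equation}\label{eq:rank}
  \operatorname{rank}G\le\rho(\dim G+1),
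\end{equation}
where $\rho$ is the Radon--Hurwitz function, and he asked which groups admit an
adjoint reduction \cite[Theorem~4.3 and Problem~6.1]{MS}.

In this paper both $G$ and $V$ are arbitrary. Write $\nu$ for the $2$-adic
valuation. The \emph{simple factors} of $G$ are the simply connected simple
groups whose product is the universal cover of $[G,G]$. A \emph{pair} $(H,U)$
consists of a compact simply connected simple group and a nontrivial irreducible
real representation of it. Pairs are taken up to isomorphism, so we allow
automorphisms of $H$. For $n=2m-1\ge5$, $n\ne7$, the following pairs are called
\emph{admissible}:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $(\Spin(q),\R^q)$, where $q\ge5$ and $n+1-\rho(n+1)\le q\le n$;
\item $(\SU(q),\C^q)$, where $2\le q<m$ and $i+\nu(i)\le\nu(m)$ for all
$1\le i<m-q$;
\item $(\Sp(q),\HH^q)$, where $q\ge2$, $m=2l$, and $t=l-q$ satisfies either
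$t=1$, or $t\ge2$ and $\nu(l)\ge\max\{2t-1,\ 2i+\nu(i):1\le i<t\}$;
\item $(\Spin(7),\R^8)$, where $n\in\{9,11,15\}$;
\item $(\Sp(3),\R^{14})$, where $n=15$;
\item $(G_2,\R^7)$, where $n=15$.
\end{enumerate}
We prove that this list governs all reductions.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{Let $n\ge5$ be odd, $n\ne7$, and let $V$ be an $n$-dimensional orthogonal
representation of a compact connected Lie group $G$. Then $TS^n$ reduces through
$V$ if and only if there is an admissible pair $(H,U)$ such that $H$ is a simple
factor of $G$ and $U$ occurs exactly once in $V|_H$.}
\medskip

No adjoint representation appears in the list, and so \eqref{eq:rank} can be
replaced by an exact answer.

\medskip
\noindent\textbf{Corollary~\ref{cor:adjoint}.}
\emph{Let $G$ be a compact connected Lie group of dimension $d\ge1$. Then $TS^d$
reduces through the adjoint representation of $G$ if and only if
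$d\in\{1,3,7\}$.}
\medskip

For instance, the groups $G_2\times S^1$, $F_4\times T^3$, $E_6\times S^1$ and
$E_8\times T^7$, of dimensions $15$, $55$, $79$ and $255$, satisfy
\eqref{eq:rank} and lie outside the classification in \cite{CC}. None of them
gives an adjoint reduction.

The proof compares two computations of the $e$-invariant of a spinor bundle.
The first is topological, and the Euler class contributes a term $\frac12$ to
it. The second takes place in the representation ring modulo products, where
the operation $\gamma^k$ vanishes once $k$ exceeds the Coxeter number. The two
agree only if the Coxeter number is at least about $n/2$. Few representations
of dimension at most $n$ are compatible with this, and the same invariant
decides most of the remaining cases.

Section~\ref{sec:spinors} contains the algebraic computation and
Section~\ref{sec:moore} the topological one. Section~\ref{sec:coxeter} derives
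the Coxeter number obstruction. Section~\ref{sec:classification} proves the
classification and explains which of its parts were known.
Section~\ref{sec:applications} treats adjoint and irreducible reductions, and
Section~\ref{sec:further} lists two open problems.

\section{Spinors modulo products}\label{sec:spinors}

In this section $G$ is compact and simply connected. Its complex representation
ring is a polynomial ring on the fundamental representations
\cite[Chapter~VI]{BtD}. Hence, if $I$ is the augmentation ideal,
\[
  Q(G)=I/I^2
\]
is a free abelian group whose rank is the rank of $G$. For a complex
representation $X$, let $[X]\in Q(G)$ be the class of $X-\dim X$. For a real
representation $U$, put $[U]=[U\otimes\C]$. If $G=\prod H_i$, then
$Q(G)=\bigoplus Q(H_i)$ and $[X]=\sum[X|_{H_i}]$.

We use the operations $\psi^i$, $\lambda^i$ and $\gamma^k$ of \cite{AtiyahTall}.
For $x\in I$, Newton's formula gives
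$\psi^ix\equiv(-1)^{i-1}i\,\lambda^ix\pmod{I^2}$. The $\psi^i$ are ring
homomorphisms and $Q(G)$ is torsion-free. Therefore $\lambda^i$ and
$\gamma^k=\sum_{i=1}^k\binom{k-1}{i-1}\lambda^i$ induce endomorphisms of $Q(G)$.

The Chern character maps $Q(G)\otimes\Q$ to the space of indecomposables in the
ring of Weyl-invariant polynomials. Its image is graded, because $\psi^i$
corresponds to multiplication by $i^j$ in degree $j$. The map is onto, because
the power sums of the weights of representations span the invariants
\cite[\S23.1]{Humphreys}. It is therefore bijective, by dimension. Thus
\[
  Q(G)\otimes\Q=\bigoplus_jQ_j,
\]
where $j$ runs over the degrees of the basic invariants. On $Q_j$ the operation
$\lambda^i$ is multiplication by $(-1)^{i-1}i^{j-1}$, and $\gamma^k$ is
multiplication by
\[
  g_k(j)=\sum_{i=1}^k(-1)^{i-1}\binom{k-1}{i-1}i^{j-1}
        =(-1)^{k-1}(k-1)!\,S(j,k).
\]
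Here $S(j,k)$ is the Stirling number of the second kind, which is zero for
$k>j$. If $G$ is simple, its largest degree is its Coxeter number $h$. Hence
\begin{equation}\label{eq:vanishing}
  \gamma^k=0\quad\text{on }Q(G)\quad\text{for }k>h.
\end{equation}

Put $a=-\lambda^2$ and $b=\lambda^3$. These operators act on $Q_j$ by $2^{j-1}$
and $3^{j-1}$. If $\dim X=q$, then
\begin{equation}\label{eq:squares}
  [\Lambda^2X]=(q-a)[X],\qquad[\Sym^2X]=(q+a)[X].
\end{equation}
Moreover $\sum_kt^k\gamma^k(X-q)=\sum_it^i(1-t)^{q-i}\Lambda^iX$. Setting
$t=\frac12$ gives
\begin{equation}\label{eq:exterior}
  \Lambda^*X=\sum_{k=0}^q2^{q-k}\gamma^k(X-q).
\end{equation}
This identity also holds for complex vector bundles of rank $q$.

Let $n=2m-1$, and let $U$ be a real representation with $\dim U\le n$. Lift
$U\oplus\R^{n-\dim U}$ to $\Spin(n)$ and compose with the spin representation.
We denote the resulting self-conjugate complex representation, of dimension
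$2^{m-1}$, by $\Delta_n(U)$.

\begin{lemma}\label{lem:spinor}
In $Q(G)\otimes\Q$ we have
\[
  [\Delta_n(U)]=\sum_{k\ge1}2^{m-2-k}\gamma^k[U].
\]
In particular, $[\Delta_n(U)]$ depends additively on $[U]$. If $G$ is simple and
$h\le m-2$, the identity holds in $Q(G)$ with the sum taken over
$1\le k\le m-2$.
\end{lemma}

\begin{proof}
Let $X$ be the complexification of $U\oplus\R^{n-\dim U}$. Then
$\Lambda^*X=2\Delta_n(U)^2$, whose class in $Q(G)$ is $2^{m+1}[\Delta_n(U)]$.
Compare this with \eqref{eq:exterior}. The last assertion follows from
\eqref{eq:vanishing}, since $Q(G)$ is torsion-free.
\end{proof}

\section{Bundles over Moore spaces}\label{sec:moore}

Let $n=2m-1$ with $m\ge5$, and let $\tau\in\pi_{n-1}(\SO(n))$ be the clutching
class of $TS^n$. It has order two and generates the kernel of
$\pi_{n-1}(\SO(n))\to\pi_{n-1}(\SO)$. By Bott periodicity,
\begin{equation}\label{eq:two}
  \pi_{n-1}(\SO(n))=\{0,\tau\}\quad\text{if $m$ is even}.
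\end{equation}
For a real representation $U$ of $G$ with $\dim U\le n$, let
\[
  U_*\colon\pi_{n-1}(G)\longrightarrow\pi_{n-1}(\SO(n))
\]
be induced by $U\oplus\R^{n-\dim U}$. It depends only on the isomorphism class
of $U$, since $\mathrm O(n)=\SO(n)\times\{\pm1\}$. We say that $U$
\emph{reduces} $TS^n$ if $\tau$ lies in the image of $U_*$. By clutching, this
agrees with the definition in the introduction.

Let $G$ be simply connected. The group $\pi_{n-1}(G)$ is finite because $n-1$ is
even. So if $\tau$ is in the image of $U_*$, it is the image of an element whose
order is a power of $2$.

Let $\xi\in\pi_{n-1}(G)$, and suppose that $N\xi=0$, where $N>1$ is a power of
$2$. The $G$-bundle over $S^n$ defined by $\xi$ extends to a $G$-bundle $P$ over
the Moore space
\[
  M=S^n\cup_Ne^{n+1}.
\]
Fix such an extension. Let $\kappa\colon M\to S^{2m}$ collapse $S^n$, and
identify $\widetilde K(S^{2m})$ with $\Z$ by $\ch_m$. Then $\kappa^*$ is onto and
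identifies $\widetilde K(M)$ with $\Z/N$, which we regard as $\frac1N\Z/\Z$.
Products in $\widetilde K(M)$ vanish, so $X\mapsto P\times_GX$ induces a
homomorphism
\[
  e\colon Q(G)\longrightarrow\Z[\tfrac12]/\Z.
\]
This is a form of Adams's complex $e$-invariant \cite{AdamsJ}. We write $e(X)$
for $e([X])$. The operations on $\widetilde K(S^{2m})$ give
\begin{equation}\label{eq:operations}
  e(ax)=2^{m-1}e(x),\qquad e(bx)=3^{m-1}e(x),\qquad e(\gamma^kx)=g_k(m)e(x).
\end{equation}
Complex conjugation acts on $\widetilde K(S^{2m})$ by $(-1)^m$, and therefore
\begin{equation}\label{eq:conjugate}
  2e(X)=0\quad\text{if $m$ is odd and $X$ is self-conjugate}.
\end{equation}

\begin{proposition}\label{prop:euler}
Suppose that $U_*\xi=\eps\tau$ with $\eps\in\{0,1\}$. There is a number
$c\in\Z[\frac12]$, equal to $0$ if $m$ is odd, such that modulo $\Z$
\[
  e(U)=c,\qquad
  e(\Delta_n(U))=\frac\eps2+c\sum_{k=1}^m2^{m-2-k}g_k(m).
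\]
\end{proposition}

\begin{proof}
Let $E=P\times_G(U\oplus\R^{n-\dim U})$. Its restriction to $S^n$ is $TS^n$ if
$\eps=1$, and is trivial if $\eps=0$. In either case $(E\oplus\R)|_{S^n}$ has a
trivialization in which the unit section of the summand $\R$ is a map
$S^n\to S^n$ of degree $\pm\eps$. This trivialization defines a bundle $W$ of
rank $2m$ over $S^{2m}$ with $\kappa^*W\cong E\oplus\R$.

Trivialize $E$ over the top cell of $M$, so that the unit section is constant
there. The clutching map of $W$ then sends the last basis vector to a map
$S^n\to S^n$ of degree $\pm N\eps$. Hence $W$ has Euler number $\pm N\eps$.

Put $w=\ch_m(W\otimes\C)$ and $\delta^\pm=\ch_m(\Delta^\pm W)$, where
$\Delta^\pm W$ are the half-spinor bundles. If $m$ is odd, then $w=0$ by
self-conjugacy. The leading term of $\ch(\Delta^+W-\Delta^-W)$ is the Euler
class, up to sign, so
\[
  \delta^+-\delta^-=\pm N\eps.
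\]
Next, $(\Delta^+W+\Delta^-W)^2=\Lambda^*(W\otimes\C)$. Applying $\ch_m$ and
using \eqref{eq:exterior}, we get
\[
  2^{m+1}(\delta^++\delta^-)=\sum_{k=1}^m2^{2m-k}g_k(m)\,w.
\]
Thus $\delta^+=\pm N\eps/2+w\sum_{k=1}^m2^{m-2-k}g_k(m)$.

Spin structures over $M$ are unique, and a half-spin representation of
$\Spin(2m)$ restricts to the spin representation of $\Spin(n)$. So
$\kappa^*\Delta^+W\cong P\times_G\Delta_n(U)$. Take $c=w/N$.
\end{proof}

For even $m$ and small Coxeter number, the invariant $e(U)$ determines $U_*\xi$.

\begin{theorem}\label{thm:order}
Let $m\ge6$ be even, let $G$ be simple and simply connected with $h\le m-2$, and
put $\mu=\nu((m-1)!)-1$. For every real representation $U$ with $\dim U\le n$,
the order of $e(U)$ divides $2^\mu$. It equals $2^\mu$ if and only if
$U_*\xi=\tau$.
\end{theorem}

\begin{proof}
By \eqref{eq:two} we can write $U_*\xi=\eps\tau$. Lemma~\ref{lem:spinor} and
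\eqref{eq:operations} give
\[
  e(\Delta_n(U))=\sum_{k=1}^{m-2}2^{m-2-k}g_k(m)\,e(U).
\]
Subtracting this from the formula in Proposition~\ref{prop:euler}, we find
\[
  \frac\eps2+c\left(\frac{g_{m-1}(m)}2+\frac{g_m(m)}4\right)\in\Z.
\]
Since $m$ is even, $g_m(m)=-(m-1)!$ and $g_{m-1}(m)=\frac m2(m-1)!$. Put
$t=(m-1)!\,c$. Then $(m-1)t\in2\eps+4\Z$. As $m-1$ is odd and
$t\in\Z[\frac12]$, it follows that $t$ is an integer congruent to $2\eps$ modulo
$4$. So $\nu(c)=-\mu$ if $\eps=1$, and $\nu(c)>-\mu$ if $\eps=0$. Since
$\mu\ge2$, this proves the theorem.
\end{proof}

\section{The Coxeter number obstruction}\label{sec:coxeter}

We keep $n=2m-1$ with $m\ge5$. Recall that $\rho(2^{4i+j}u)=8i+2^j$ for $u$ odd
and $0\le j\le3$. Adams's theorem \cite{Adams} says that $TS^n$ reduces to the
standard subgroup $\SO(q)$ if and only if $q\ge n+1-\rho(n+1)$.

Let $G$ be a compact connected group with simple factors $H_i$. Then
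$\pi_{n-1}(G)=\bigoplus\pi_{n-1}(H_i)$. Let $V$ be an $n$-dimensional real
representation, and let $U_{ij}$ be the nontrivial irreducible summands of
$V|_{H_i}$, listed with multiplicity. A block sum is the pointwise product of
its blocks, and pointwise multiplication induces addition on homotopy groups.
Hence, for $\xi=(\xi_i)$,
\begin{equation}\label{eq:additive}
  V_*\xi=\sum_{i,j}(U_{ij})_*\xi_i.
\end{equation}

Let $(H,U)$ be a pair with $\dim U\le n$. If $m$ is even, call it \emph{active}
when $U_*\ne0$; by \eqref{eq:two}, this means that $U$ reduces $TS^n$. If $m$ is
odd, call it \emph{active} when $e(\Delta_n(U))\ne0$ for some $H$-bundle $P$ as
in Section~\ref{sec:moore}.

\begin{lemma}\label{lem:active}
If $V$ reduces $TS^n$, then one of the pairs $(H_i,U_{ij})$ is active. Every
active pair $(H,U)$ satisfies
\begin{equation}\label{eq:adams}
  \dim U\ge n+1-\rho(n+1).
\end{equation}
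\end{lemma}

\begin{proof}
For even $m$, use \eqref{eq:additive} and Adams's theorem.

Let $m$ be odd. We may replace $G$ by $\prod H_i$. Choose $\xi$ of $2$-power
order with $V_*\xi=\tau$, and an extension $P$. Proposition~\ref{prop:euler}
gives $e(\Delta_n(V))=\frac12$. By Lemma~\ref{lem:spinor},
$[\Delta_n(V)]=\sum[\Delta_n(U_{ij})]$ in $Q(G)$. The restriction of $e$ to
$Q(H_i)$ is the invariant of the $H_i$-bundle associated with $P$, so some
$(H_i,U_{ij})$ is active.

Finally, if $\dim U\le n-2$, then $\Delta_n(U)=2\Delta_{n-2}(U)$, and
$e(\Delta_n(U))=0$ by \eqref{eq:conjugate}. This proves \eqref{eq:adams},
because $\rho(n+1)=2$ for odd $m$.
\end{proof}

Put $s(m)=1$ for odd $m$. For even $m$, let $s(m)$ be the least $j\ge1$ with
$j+\nu(j)\ge\nu(m)+2$. Thus $s(m)=2$ if $\nu(m)=1$, $s(m)=4$ if
$2\le\nu(m)\le4$, and always $s(m)\le\nu(m)+2$.

\begin{theorem}\label{thm:coxeter}
Let $m\ge5$. If $(H,U)$ is active, the Coxeter number of $H$ satisfies
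\[
  h\ge m-s(m).
\]
Consequently, if any representation of a compact connected group $G$ reduces
$TS^{2m-1}$, then some simple factor of $G$ satisfies this inequality.
\end{theorem}

\begin{proof}
We may assume that $h\le m-2$. If $m$ is odd, Lemma~\ref{lem:spinor} gives
$e(\Delta_n(U))=\sum_{k=1}^{m-2}2^{m-2-k}g_k(m)e(U)$. Every coefficient is even,
the last one because $(m-3)!$ divides $g_{m-2}(m)$. By \eqref{eq:conjugate} the
sum vanishes, so the pair is not active.

Let $m$ be even. By Theorem~\ref{thm:order} we can choose $P$ so that $e(U)$ has
order $2^\mu$. Then \eqref{eq:vanishing} and \eqref{eq:operations} show that
\begin{equation}\label{eq:divisible}
  \nu(g_k(m))\ge\mu\quad\text{for all }k>h.
\end{equation}

We now compute these valuations. Put $f(y)=y/\log(1+y)$, and write $[y^j]$ for
the coefficient of $y^j$. For $0\le j<m$, Lagrange inversion gives
\[
  g_{m-j}(m)=\pm\frac{m!}{m-j}\,[x^m](e^x-1)^{m-j}=\pm(m-1)!\,[y^j]f(y)^m.
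\]
The series $1/f(2u)=\sum_{i\ge0}(-2u)^i/(i+1)$ has $2$-integral coefficients and
is congruent to $1+u$ modulo $2$. By repeated squaring,
\[
  f(2u)^m\equiv(1+u)^{-m}\pmod{2^{\nu(m)+1}}.
\]
For $1\le j\le2^{\nu(m)}$, the coefficient of $u^j$ on the right is
$\pm\frac mj\prod_{i=1}^{j-1}\frac{m+i}i$, and its valuation is $\nu(m)-\nu(j)$.
This is less than $\nu(m)+1$, so the coefficient on the left has the same
valuation. Hence, if also $j<m$,
\[
  \nu(g_{m-j}(m))=\mu+1+\nu(m)-\nu(j)-j.
\]
The number $j=s(m)$ satisfies $j\le2^{\nu(m)}$ and $j<m$, and it makes the
right-hand side smaller than $\mu$. By \eqref{eq:divisible}, $m-s(m)\le h$.

The last assertion follows from Lemma~\ref{lem:active}.
\end{proof}

\section{Classification of reductions}\label{sec:classification}

The pairs $(\Spin(q),\R^q)$ with $q\ge5$, and $(\SU(q),\C^q)$ and
$(\Sp(q),\HH^q)$ with $q\ge2$, will be called \emph{standard}. For them we quote
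the following result, in which the $2$-adic valuations of the James numbers have
been written out. It is contained in \cite[Theorem~2.1(A)--(C)]{CC}, apart from
the evident homogeneous cases $S^n=\SO(n+1)/\SO(n)$ and
$S^{4l-1}=\Sp(l)/\Sp(l-1)$.

\begin{theorem}[Adams, Dibag, \"Onder]\label{thm:standard}
Let $n\ge9$ be odd, and let $(H,U)$ be a standard pair with $\dim U\le n$. Then
$U$ reduces $TS^n$ if and only if the pair is as in \textup{(a)}, \textup{(b)} or
\textup{(c)}.
\end{theorem}

\subsection{The candidates}

Let $(H,U)$ be active, with $m\ge5$. Theorem~\ref{thm:coxeter} gives $h\ge4$ and
$\dim U\le2m-1\le2h+2s(m)-1$. If $32\nmid m$, then $s(m)\le4$. If $32\mid m$,
then $s(m)\le m/4$, so $2m\le8h/3$. In both cases
\begin{equation}\label{eq:small}
  \dim U\le\max\{2h+7,\,3h\}.
\end{equation}

Table~\ref{tab:small} lists all pairs with $h\ge4$ that satisfy
\eqref{eq:small}. Its entries are standard. They follow from Weyl's dimension
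formula, which is increasing in each coordinate of the highest weight, with the
dimension doubled for representations of complex or quaternionic type; see
\cite[Chapter~VI]{BtD} and \cite{McKayPatera}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lcccc}
\hline
$H$ & $h$ & standard & nonstandard & all others\\
\hline
$\SU(4)=\Spin(6)$ & $4$ & $6,\ 8$ & $15$ & $\ge20$\\
$\SU(q)$, $q\ge5$ & $q$ & $2q$ & & $\ge q(q-1)$\\
$\Sp(2)=\Spin(5)$ & $4$ & $5,\ 8$ & $10,\ 14$ & $\ge30$\\
$\Sp(3)$ & $6$ & $12$ & $14$ & $\ge21$\\
$\Sp(q)$, $q\ge4$ & $2q$ & $4q$ & & $\ge2q^2-q-1$\\
$\Spin(7)$ & $6$ & $7$ & $8$ & $\ge21$\\
$\Spin(8)$ & $6$ & $8$ & & $\ge28$\\
$\Spin(9)$ & $8$ & $9$ & $16$ & $\ge36$\\
$\Spin(q)$, $q\ge10$ & $2\lceil q/2\rceil-2$ & $q$ & & $>3q$\\
$G_2$ & $6$ & & $7,\ 14$ & $\ge27$\\
$F_4$ & $12$ & & $26$ & $\ge52$\\
$E_6,\ E_7,\ E_8$ & $12,\ 18,\ 30$ & & & $\ge54,\ 112,\ 248$\\
\hline
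\end{tabular}
\medskip
\caption{Real dimensions of nontrivial irreducible representations, up to
automorphisms of $H$.}\label{tab:small}
\end{table}

Two of the candidates need a separate calculation.

\begin{lemma}\label{lem:spin9}
The pair $(\Spin(9),\R^{16})$ is not active for $m=9,10,12$.
\end{lemma}

\begin{proof}
Put $Y=\R^9$ and $Z=\R^{16}$, so that $Z\otimes\C=\Delta_9(Y)$. The degrees of
$\Spin(9)$ are $j=2,4,6,8$. By Lemma~\ref{lem:spinor}, the component of $[Z]$ in
$Q_j$ is $\theta_j=\sum_k2^{3-k}g_k(j)$ times that of $[Y]$. By the same lemma,
the component of $[\Delta_{17}(Z)]$ is $16\theta_j^2$ times that of $[Y]$. In
the four degrees, the triple $(a,b,\theta_j)$ takes the values
\[
  (2,3,2),\quad(8,27,-1),\quad(32,243,2),\quad(128,2187,-\tfrac{17}2).
\]
Substituting these values verifies the following identities in each $Q_j$, and
hence in $Q(\Spin(9))$:
\begin{align}
  (16-a)[Z]&=(45-10a+b)[Y],\label{eq:r1}\\
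  (85-16a+b)[Z]&=16(9-a)[Y],\label{eq:r2}\\
  [\Delta_{17}(Z)]&=(61-8a+b)[Y]+8[Z].\label{eq:r3}
\end{align}

Put $y=e(Y)$ and $z=e(Z)$. If $m=9$, then $2y=2z=0$ by \eqref{eq:conjugate}.
Since $61+3^8$ is even, \eqref{eq:r3} gives $e(\Delta_{17}(Z))=0$.

If $m=10$, then \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:operations} give
\[
  -16\cdot31\,z=16\cdot913\,y,\qquad 8\cdot1447\,z=-16\cdot503\,y.
\]
So $8z$ and $16z$ have the same order. This order is a power of $2$, hence
$8z=0$. If $m=12$, we get instead
\[
  -16\cdot127\,z=8\cdot19589\,y,\qquad 16\cdot9029\,z=-16\cdot2039\,y.
\]
Now $8y$, $16y$ and $16z$ have the same order, so $16z=0$. Since $\mu=6$ for
$m=10$ and $\mu=7$ for $m=12$, Theorem~\ref{thm:order} shows that the pair is
not active.
\end{proof}

\begin{lemma}\label{lem:f4}
The pair $(F_4,\R^{26})$ is not active for $m=14,16$.
\end{lemma}

\begin{proof}
The degrees of $F_4$ are $2,6,8,12$. For a polynomial $p\in\Z[a,b]$, write
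$p(j)$ for its value at $(2^{j-1},3^{j-1})$. Put
\[
  u=b-8a+13,\qquad p_1=7(a-2)(a-32)-72u,\qquad p_2=u\,(b-3^7).
\]
We have $u(2)=u(6)=0$ and $u(8)=1176$, so $p_1$ and $p_2$ vanish at $j=2,6,8$.
The other values we need are:
\[
\begin{array}{c|cccc}
j & u(j) & 3^{j-1}-3^7 & \nu(p_2(j)) & p_1(j)\\
\hline
12 & 2^3\cdot20097 & 3^7\cdot80 & 7 & 2^7\cdot135135\\
14 & 2^5\cdot47775 & 3^7\cdot728 & 8 & 2^6\cdot5589675\\
16 & 2^3\cdot1760847 & 3^7\cdot6560 & 8 & 2^{12}\cdot1585485
\end{array}
\]
Thus $p=2^{-7}\bigl(p_2(12)p_1-p_1(12)p_2\bigr)$ is a combination of $p_1$ and
$p_2$ with odd integer coefficients, and it vanishes at all four degrees. It
therefore annihilates $Q(F_4)$, and $p(m)e(\R^{26})=0$ by
\eqref{eq:operations}. The table gives $\nu(p(14))=6$ and $\nu(p(16))=8$,
whereas $\mu=9$ for $m=14$ and $\mu=10$ for $m=16$. Apply
Theorem~\ref{thm:order}.
\end{proof}

\begin{proposition}\label{prop:necessary}
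For $m\ge5$, every active pair is admissible.
\end{proposition}

\begin{proof}
Let $(H,U)$ be active. It appears in Table~\ref{tab:small}.

\emph{Suppose that $m$ is odd.} By \eqref{eq:adams}, $\dim U$ is $n-1$ or $n$,
so it is $0$ or $1$ modulo $4$. The only nonstandard possibilities are
$(\Spin(7),\R^8)$ with $n=9$, which is admissible, and $(\Spin(9),\R^{16})$ with
$n=17$, which Lemma~\ref{lem:spin9} excludes. The standard pairs for $\Spin(n)$,
$\Spin(n-1)$ and $\SU(m-1)$ are admissible.

There remains $(\Sp(q),\HH^q)$ with $4q=n-1$ and $q\ge2$. Here
$\Delta_n(U)=\Lambda^*X$ with $X=\C^{2q}$. By \eqref{eq:exterior},
\[
  e(\Delta_n(U))=\sum_{k=1}^{2q}2^{2q-k}g_k(m)\,e(X).
\]
All coefficients are even, since $(2q-1)!$ divides $g_{2q}(m)$. As $X$ is
self-conjugate, the sum is zero by \eqref{eq:conjugate}. So this pair is not
active.

\emph{Suppose that $m$ is even.} Standard pairs are covered by
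Theorem~\ref{thm:standard}. For $m=6,8,10,12,14,16$ the number $m-s(m)$ equals
$4,4,8,8,12,12$, and it exceeds $12$ for larger even $m$. By
Theorem~\ref{thm:coxeter} and the inequality $\dim U\le n$, the pair
$(\Spin(9),\R^{16})$ can occur only for $m=10,12$, and $(F_4,\R^{26})$ only for
$m=14,16$. Lemmas~\ref{lem:spin9} and~\ref{lem:f4} exclude these cases. The
other nonstandard pairs have $h\le6$, so $m\in\{6,8\}$.

If $h=4$, then $U$ is $\Lambda^2\R^5$, $\Sym^2\R^5-1$ or $\Lambda^2\R^6$. By
\eqref{eq:squares}, $e(U)$ is an integer multiple of $e(\R^q)$, where $q=5$ or
$6$. The pair $(\Spin(q),\R^q)$ violates \eqref{eq:adams}, so $e(\R^q)$ has
order less than $2^\mu$ by Theorem~\ref{thm:order}. The same is then true of
$e(U)$, and $(H,U)$ is not active.

If $h=6$, the pair $(\Spin(7),\R^8)$ is admissible for both values of $m$. The
other three pairs require $m=8$, by \eqref{eq:adams} and $\dim U\le n$. Two of
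them are (e) and (f), and the last is $(G_2,\mathfrak g_2)$. Since
$\Lambda^2\R^7=\mathfrak g_2\oplus\R^7$, equation \eqref{eq:squares} gives
\[
  e(\mathfrak g_2)=(6-2^7)\,e(\R^7).
\]
By Theorem~\ref{thm:order}, $2^\mu e(\R^7)=0$. Hence $e(\mathfrak g_2)$ has
order less than $2^\mu$, and this pair is not active.
\end{proof}

\subsection{Existence}

The sphere $S^{15}=\Spin(9)/\Spin(7)$ has isotropy representation
$\R^7\oplus\R^8$; see \cite{Ziller}. Hence
\begin{equation}\label{eq:isotropy}
  \text{the representation $\R^7\oplus\R^8$ of $\Spin(7)$ reduces $TS^{15}$.}
\end{equation}

\begin{proposition}\label{prop:sufficient}
For $m\ge5$, if $(H,U)$ is admissible, then $U$ reduces $TS^n$.
\end{proposition}

\begin{proof}
Cases (a)--(c) are Theorem~\ref{thm:standard}. In case (d), restrict $\R^8$ to
$\SU(4)=\Spin(6)\subset\Spin(7)$. This gives $\C^4$, which satisfies (b) for
$m=5,6,8$.

In case (e), $U\otimes\C=\Lambda^2\C^6-1$, so
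$e(U)=(6-2^7)e(\C^6)=-61\,e(\HH^3)$. The standard representation $\HH^3$ reduces
$TS^{15}$ by (c). Theorem~\ref{thm:order} shows that $U$ does too.

For case (f), consider the homomorphisms
\[
  \alpha,\beta\colon\pi_{14}(\Spin(7))\longrightarrow\pi_{14}(\SO(15))=\Z/2
\]
induced by $\R^8$ and $\R^7$. They are nonzero by (d) and (a). By
\eqref{eq:isotropy} and \eqref{eq:additive} their sum is nonzero, so
$\alpha\ne\beta$. The restriction of $\R^8$ to $G_2$ is $\R^7\oplus\R$, so
$\alpha$ and $\beta$ agree on the image of $\pi_{14}(G_2)$.

Suppose that they vanished on this image. Both would then factor through the
cokernel of $\pi_{14}(G_2)\to\pi_{14}(\Spin(7))$. Since $\Spin(7)/G_2=S^7$, this
cokernel embeds in $\pi_{14}(S^7)\cong\Z/120$ \cite{Toda}, so it is cyclic. A
cyclic group has at most one nonzero homomorphism to $\Z/2$, which contradicts
$\alpha\ne\beta$. Hence $\beta$ is nonzero on $\pi_{14}(G_2)$, as required.
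\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
Let $n\ge5$ be odd, $n\ne7$, and let $V$ be an $n$-dimensional orthogonal
representation of a compact connected Lie group $G$. Then $TS^n$ reduces through
$V$ if and only if there is an admissible pair $(H,U)$ such that $H$ is a simple
factor of $G$ and $U$ occurs exactly once in $V|_H$.
\end{theorem}

\begin{proof}
\emph{The case $n\equiv1\pmod4$, $n\ge9$.} If $V$ reduces $TS^n$, then
Lemma~\ref{lem:active} and Proposition~\ref{prop:necessary} provide an
admissible summand. Every admissible pair has $\dim U\ge n-1$ in these
dimensions. So whenever $V|_H$ contains an admissible $U$, it is the sum of $U$
and a trivial representation. This proves that $U$ occurs once, and it gives the
converse by Proposition~\ref{prop:sufficient}.

\emph{The case $n\equiv3\pmod4$, $n\ge11$.} Here the active pairs are exactly
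the admissible ones, by Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}. By \eqref{eq:two} and \eqref{eq:additive}, $V$
reduces $TS^n$ if and only if, for some simple factor $H$, the sum of the maps
$U_*$ over the admissible summands of $V|_H$ is nonzero. If there is no such
summand, the sum is zero, and if there is just one, it is nonzero.

For $n\ne15$ we have $n+1-\rho(n+1)>n/2$, so by \eqref{eq:adams} there is at
most one admissible summand. For $n=15$ there are at most two. If there are two
and they are isomorphic, their contributions cancel, and no admissible summand
occurs exactly once. If they are not isomorphic, one has dimension $7$ and the
other has dimension $7$ or $8$. This forces $H=\Spin(7)$ and
$V|_H=\R^7\oplus\R^8$, which reduces $TS^{15}$ by \eqref{eq:isotropy}. In each
case we obtain the stated criterion.

\emph{The case $n=5$.} We again have $\pi_4(\SO(5))=\{0,\tau\}$, and
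\eqref{eq:additive} holds. Each $V|_H$ has at most one nontrivial irreducible
summand. So it suffices to decide which pairs with $\dim U\le5$ reduce $TS^5$.
The admissible pairs $(\Spin(5),\R^5)$ and $(\SU(2),\C^2)$ do, the second
because $S^5=\SU(3)/\SU(2)$. The remaining pairs are $(\SU(2),\R^3)$ and
$(\SU(2),\R^5)$. Their Dynkin indices show that they represent $2$ and $10$
times a generator of $\pi_3(\SO(5))$. Since $\pi_4(\SU(2))$ is generated by the
suspended Hopf map, which has order two, both induce zero on $\pi_4$.
\end{proof}

\subsection{Relation with earlier results}

Conditions (a)--(c) are classical, and we have used them without proof. For
$n\ge9$ and $G$ one of the groups $\SO(q)$, $\SU(q)$, $\Sp(q)$ treated in
\cite{CC}, Theorem~\ref{thm:main} recovers the real part of
\cite[Theorem~2.1]{CC}, including case (e). Case (d) is an immediate consequence
of the known $\SU(4)$-reductions. The additivity \eqref{eq:additive} is also
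used in \cite{CC}. For spin and exceptional groups, \cite[Remark~2.3]{CC} notes
that a dimension count leaves finitely many cases, but does not decide them.
Gray and Green had earlier treated groups acting transitively on the unit
tangent sphere \cite{GrayGreen}. For $n\equiv1\pmod4$, strong restrictions on
arbitrary connected subgroups are given in \cite[Theorem~1.6]{Bor}, and the
$E_7$ case left there was removed in \cite{MS}.

The nonexistence arguments for exceptional groups in \cite{CC,MS} compress $G$
into a smaller orthogonal group and then apply Adams's theorem. We use $K$-theory
on the group itself. The study of homotopy groups of Lie groups through
operations on $I/I^2$ is due to Bousfield and Davis \cite{Bousfield,Davis}, and
Lemmas~\ref{lem:spin9} and~\ref{lem:f4} are calculations of that kind. The
series $(y/\log(1+y))^m$ is familiar from the work of Atiyah and Todd on complex
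Stiefel manifolds \cite{AtiyahTodd}. To our knowledge, the criterion of
Theorem~\ref{thm:order}, the obstruction of Theorem~\ref{thm:coxeter}, the
$G_2$-reduction of $TS^{15}$ and the classification for arbitrary $G$ are new.

\section{Adjoint and irreducible reductions}\label{sec:applications}

The first application answers \cite[Problem~6.1]{MS}.

\begin{corollary}\label{cor:adjoint}
Let $G$ be a compact connected Lie group of dimension $d\ge1$. Then $TS^d$
reduces through the adjoint representation of $G$ if and only if
$d\in\{1,3,7\}$.
\end{corollary}

\begin{proof}
The spheres $S^1$, $S^3$ and $S^7$ are parallelizable. Even $d$ is excluded by
\cite[Corollary~4.4]{MS}. Let $d\ge5$ be odd, $d\ne7$. For a simple factor $H$,
the only nontrivial irreducible summand of $\mathfrak g|_H$ is the Lie algebra
of $H$. No admissible pair has $\dim U=\dim H$, so Theorem~\ref{thm:main} rules
out a reduction.
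\end{proof}

The nontrivial groups with an adjoint reduction are therefore those with Lie
algebra
\[
  \R,\quad\R^3,\quad\mathfrak{su}(2),\quad\R^7,\quad
  \R^4\oplus\mathfrak{su}(2),\quad\text{or}\quad
  \R\oplus\mathfrak{su}(2)\oplus\mathfrak{su}(2).
\]

The second application concerns irreducible subgroups. Leonard left open the
case of simple irreducible subgroups in \cite{Leonard}, and
\cite[Corollary~2.2]{CC} settles it for subgroups $\SO(k)$, $\SU(k)$ and
$\Sp(k)$. For the tangent bundle with $n\equiv1\pmod4$, the answer follows from
\cite{Bor,MS}.

\begin{corollary}\label{cor:irreducible}
Let $\mathbb F$ be $\R$, $\C$ or $\HH$, and let $K_q$ be $\SO(q)$, $\SU(q)$ or
$\Sp(q)$ accordingly. Suppose that the sphere $S^n=K_{q+1}/K_q$ has dimension
$n\ge8$. Then the principal bundle $K_{q+1}\to S^n$ does not reduce to any
proper closed connected subgroup of $K_q$ that acts irreducibly on
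$\mathbb F^q$.
\end{corollary}

\begin{proof}
Even $n$ is covered by Leonard's theorem, so let $n$ be odd. Suppose that the
bundle reduces to a closed connected irreducible subgroup $G$. Then $TS^n$
reduces through the sum $V$ of $\mathbb F^q$ and a trivial representation. Let
$(H,U)$ be given by Theorem~\ref{thm:main}. Since $U$ is an isotypic component
for $H$, it is preserved by $G$ and by the scalars $\mathbb F$. Irreducibility
gives $U=\mathbb F^q$.

If $\mathbb F=\R$, then $\dim U=n$, and the only such admissible pair is
$(\Spin(n),\R^n)$. If $\mathbb F=\C$, then $U$ has an invariant complex
structure and $\dim U=n-1$. The pairs (a), (d), (e), (f) are of real type, and
those in (c) have $\dim U\le n-3$, so $H=\SU(q)$. If $\mathbb F=\HH$, then $U$
has an invariant quaternionic structure and $\dim U\ge8$, so we are in case (c)
and $H=\Sp(q)$. In each case $\dim G\ge\dim K_q$, and hence $G=K_q$.
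\end{proof}

\section{Further questions}\label{sec:further}

By Theorem~\ref{thm:main}, $S^{15}$ is the only non-parallelizable
odd-dimensional sphere whose tangent bundle reduces to an exceptional simple
group. Our proof of that reduction is indirect.

\begin{problem}
Construct explicitly a splitting $TS^{15}\cong E\oplus\R^8$ together with a
fiberwise cross product on the rank-seven bundle $E$.
\end{problem}

Our passage to a single simple factor uses the group structure on bundles over a
sphere. In \cite[Remark~2.4]{CC} it is suggested that results of this kind
should extend to other stably parallelizable manifolds.

\begin{problem}
Does the Coxeter number bound of Theorem~\ref{thm:coxeter} hold for reductions,
to simply connected groups, of the tangent bundle of every closed stably
parallelizable $(2m-1)$-manifold that is not parallelizable?
\end{problem}

\begin{thebibliography}{99}

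\bibitem{Adams}
J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. (2) \textbf{75}
(1962), 603--632.

\bibitem{AdamsJ}
J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{AtiyahTall}
M.~F. Atiyah and D.~O. Tall, \emph{Group representations, $\lambda$-rings and
the $J$-homomorphism}, Topology \textbf{8} (1969), 253--297.

\bibitem{AtiyahTodd}
M.~F. Atiyah and J.~A. Todd, \emph{On complex Stiefel manifolds}, Proc.
Cambridge Philos. Soc. \textbf{56} (1960), 342--353.

\bibitem{Bor}
G.~Bor, L.~Hern\'andez-Lamoneda, V.~Jim\'enez-Desantiago and L.~Montejano,
\emph{On the isometric conjecture of Banach}, Geom. Topol. \textbf{25} (2021),
2621--2642.

\bibitem{Bousfield}
A.~K. Bousfield, \emph{The $K$-theory localizations and $v_1$-periodic homotopy
groups of $H$-spaces}, Topology \textbf{38} (1999), 1239--1264.

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups},
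Springer, 1985.

\bibitem{CC}
M.~\v{C}adek and M.~C. Crabb, \emph{$G$-structures on spheres}, Proc. London
Math. Soc. (3) \textbf{93} (2006), 791--816. Numbering as in arXiv:math/0510149.

\bibitem{Davis}
D.~M. Davis, \emph{From representation theory to homotopy groups}, Mem. Amer.
Math. Soc. \textbf{160} (2002), no.~759.

\bibitem{GrayGreen}
A.~Gray and P.~Green, \emph{Sphere transitive structures and the triality
automorphism}, Pacific J. Math. \textbf{34} (1970), 83--96.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory},
Springer, 1972.

\bibitem{Leonard}
P.~Leonard, \emph{$G$-structures on spheres}, Trans. Amer. Math. Soc.
\textbf{157} (1971), 311--327.

\bibitem{MS}
L.~Mart\'inez-Sandoval, \emph{Adjoint reductions of tangent bundles of spheres},
arXiv:2608.15742 (2026).

\bibitem{McKayPatera}
W.~G. McKay and J.~Patera, \emph{Tables of dimensions, indices, and branching
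rules for representations of simple Lie algebras}, Marcel Dekker, 1981.

\bibitem{Toda}
H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math.
Studies 49, Princeton University Press, 1962.

\bibitem{Ziller}
W.~Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces},
Math. Ann. \textbf{259} (1982), 351--358.

\end{thebibliography}

\end{document}
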